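# A one-page proof of Dutta's theorem on order ideals and the monomial conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta proved that the order ideal property for one syzygy of almost complete intersections in regular local rings implies Hochster's monomial conjecture for all local rings. We give a direct proof. A hypothetical monomial relation is itself a minimal generator of a Cohen–Macaulay monomial ideal, and one application of the comparison theorem for free resolutions then produces the forbidden syzygy. The proof uses no canonical modules, local cohomology, duality, length computations or spectral sequences.

## 1. Introduction

Rings are commutative and Noetherian. The *monomial conjecture* asserts that

$$(x_1\cdots x_n)^t\notin (x_1^{t+1},\dots,x_n^{t+1})$$

for every system of parameters $x_1,\dots,x_n$ of a local ring and every $t\ge 0$.

Let $(R,\mathfrak m,k)$ be a regular local ring. An ideal $J$ of height $d$ is an *almost complete intersection* if it is minimally generated by $d+1$ elements. Let $(F,\partial)$ be the minimal free resolution of $R/J$, and put $\operatorname{Syz}^i(R/J)=\partial F_i\subseteq F_{i-1}$. This module has **property (0)** if the coordinates in $F_{i-1}$ of each of its minimal generators generate an ideal of grade at least $i$.

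Let $K$ be the Koszul complex on a minimal generating set of $J$, and let $\alpha\colon K\to F$ be a chain map with $\alpha_0=\mathrm{id}_R$. We prove the following result, which comprises the main theorem of [D1, §1.4] and its corollary.

**Theorem (Dutta).** *Consider the following statements. In (a) and (b), $R$ ranges over all regular local rings and $J$ over all almost complete intersection ideals of height $d<\dim R$.*

* **(a)** *$\operatorname{Syz}^{d+1}(R/J)$ has property (0).*
* **(b)** *$\alpha(K_{d+1})\subseteq \mathfrak mF_{d+1}$; that is, the map $K_{d+1}\otimes k\to \operatorname{Tor}^R_{d+1}(R/J,k)$ is zero.*
* **(c)** *The monomial conjecture holds for all local rings.*

*Then (a) $\Rightarrow$ (b) $\Rightarrow$ (c).*

### Previous work

For rings containing a field, the monomial conjecture is due to Hochster [Ho], the order ideal theorem to Evans and Griffith [EG1, EG2], and the vanishing in (b) to Bruns [Br] (see [BH, Corollary 9.5.3]).

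Dutta's proof of the Theorem has four stages.

1. It translates the conjecture, by local duality, into the Strooker–Stückrad criterion [SS] on canonical modules.
2. It reduces to almost complete intersections by primary decomposition.
3. It converts the criterion into an inequality between the lengths of a $\operatorname{Tor}_0$ and a $\operatorname{Tor}_1$.
4. It proves the inequality using a mapping cone, two spectral sequences and local duality.

The sequel [D2, Theorems 2.1 and 2.2] proves converse implications, but quotes [D1] for this direction. Other equivalent forms of the conjecture are listed in the introduction of [T]. Dutta's argument is the simplest earlier proof of the Theorem that I know.

Statement (c) has since been proved unconditionally by André [A]; see also Bhatt [Bh]. This makes the implication to (c) formally true, but only by way of perfectoid methods. We use neither André's theorem nor any other of the homological conjectures.

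### What is new

The contribution is the proof of (b) $\Rightarrow$ (c) in Section 3, which omits all four stages above. The idea is to use the monomial relation itself as the extra generator of the almost complete intersection, and to detect the resulting Koszul class in the resolution of a monomial ideal tensored with a Koszul complex. The argument is the same in every characteristic. The short step (a) $\Rightarrow$ (b) is the known one ([BH, Corollary 9.5.3], [D3, Lemma 1.1]) and is included for completeness.

Section 4 is not needed for the Theorem. It shows that the same method gives Dutta's auxiliary length inequality, with his Gorenstein hypothesis weakened to Cohen–Macaulay.

## 2. Textbook facts

Write $K(\mathbf f)$ for the Koszul complex on a sequence $\mathbf f$. Complexes are concentrated in degrees $\ge0$. A complex of free modules over a local ring $(R,\mathfrak m)$ is *minimal* if its differential is zero modulo $\mathfrak m$.

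**(F1)** A complete local ring is a quotient of a complete regular local ring (Cohen; [M, §29]).

**(F2)** In a Cohen–Macaulay local ring $B$, every proper ideal $\mathfrak b$ satisfies $\operatorname{grade}\mathfrak b=\operatorname{ht}\mathfrak b=\dim B-\dim B/\mathfrak b$. An ideal primary to the maximal ideal contains a system of parameters, and every system of parameters is a regular sequence [BH, §2.1].

**(F3)** Let $G$ be the minimal free resolution of $R/I$, and let $\mathbf f$ be a sequence in $\mathfrak m$ that is regular on $R/I$. Then $G\otimes K(\mathbf f)$ is a minimal free resolution of $R/(I+(\mathbf f))$. Indeed, it is minimal, and its homology is the Koszul homology $H_*(\mathbf f;R/I)$, which vanishes in positive degrees [BH, §1.6].

**(F4)** (Comparison theorem [W, §2.2].) If $C$ is a complex of free modules and $P$ is a free resolution, then every map $H_0(C)\to H_0(P)$ lifts to a chain map $C\to P$, uniquely up to homotopy. The complex $C$ need not be acyclic. If $C$ and $P$ are minimal, any two lifts therefore **agree modulo $\mathfrak m$**, because their difference has the form $\partial h+h\partial$.

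## 3. The proof

**Lemma.** *Let $(R,\mathfrak m,k)$ be a local ring, $I\subseteq\mathfrak m$ an ideal, and $g\in I\setminus\mathfrak mI$. Let $\mathbf f=f_1,\dots,f_d\in\mathfrak m$ be a regular sequence on $R/I$. Put $J=(g,\mathbf f)$, let $F$ be the minimal free resolution of $R/J$, and let $\alpha\colon K(g,\mathbf f)\to F$ lift the identity of $R/J$. Then $\alpha\otimes k$ is injective in every degree.*

*Proof.* Let $G$ be the minimal free resolution of $R/I$. Since $g$ is a minimal generator of $I$, some basis element of $G_1$ maps to $g\in G_0=R$. This gives an inclusion of complexes $K(g)\to G$ that splits in each degree. Hence

$$\iota\colon K(g,\mathbf f)=K(g)\otimes K(\mathbf f)\longrightarrow G\otimes K(\mathbf f)$$

also splits in each degree, so $\iota\otimes k$ is injective.

By (F3), the target of $\iota$ is a minimal free resolution of $R/(I+J)$. Lift the surjection $R/J\to R/(I+J)$ to a chain map $\beta\colon F\to G\otimes K(\mathbf f)$. Then $\beta\alpha$ and $\iota$ induce the same map on $H_0$, so $(\beta\alpha)\otimes k=\iota\otimes k$ by (F4). Thus $\alpha\otimes k$ is injective. ∎

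**Proof of (a) $\Rightarrow$ (b).** Let $e$ generate $K_{d+1}$. If $\alpha(e)\notin\mathfrak mF_{d+1}$, then $\partial\alpha(e)$ is a minimal generator of $\operatorname{Syz}^{d+1}(R/J)$, because $F$ is minimal. But $\partial\alpha(e)=\alpha(\partial e)\in JF_d$. Its coordinates therefore lie in $J$, which has grade $d$. This contradicts (a). ∎

**Proof of (b) $\Rightarrow$ (c).** Suppose that

$$(x_1\cdots x_n)^t=\sum_{i=1}^n a_ix_i^{t+1}$$

for a system of parameters $x_1,\dots,x_n$ of a local ring $A$. Necessarily $n,t\ge1$. We may assume that $A$ is complete. By (F1), $A$ is a quotient of a complete regular local ring $(Q,\mathfrak n)$. Put $d=\dim Q$, and extend $Q\to A$ to

$$R=Q[[X_1,\dots,X_n]]\twoheadrightarrow A,\qquad X_i\mapsto x_i .$$

The ring $(R,\mathfrak m,k)$ is regular of dimension $d+n$, so the kernel $\mathfrak a$ has height $d$. Lift each $a_i$ to $b_i\in Q$, and set

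$$u=(X_1\cdots X_n)^t,\qquad I=(u,X_1^{t+1},\dots,X_n^{t+1}),\qquad g=u-\sum_{i=1}^n b_iX_i^{t+1}.$$

Then $g\in I\cap\mathfrak a$. Moreover $g\notin\mathfrak mI$, since the coefficient of the monomial $u$ is $1$ in $g$ and lies in $\mathfrak n$ in every element of $\mathfrak mI$.

The ring $R/I$ is a nonzero finite free $Q$-module, with basis the monomials outside $I$. It is therefore Cohen–Macaulay of dimension $d$. Its quotient $R/(I+\mathfrak a)=A/(x_1^{t+1},\dots,x_n^{t+1})$ is Artinian. By (F2), $\mathfrak a$ contains a system of parameters $\mathbf f=f_1,\dots,f_d$ of $R/I$, and $\mathbf f$ is regular on $R/I$.

Let $J=(g,\mathbf f)$. Since $I\subseteq(X_1,\dots,X_n)$, the sequence $\mathbf f,X_1,\dots,X_n$ is a system of parameters of $R$, so $(\mathbf f)$ has height $d$. From $(\mathbf f)\subseteq J\subseteq\mathfrak a$ we get $\operatorname{ht}J=d<\dim R$.

Now apply the Lemma. In degree $1$, it shows that $g,f_1,\dots,f_d$ generate $J$ minimally, so $J$ is an almost complete intersection. In degree $d+1$, it shows that $\alpha(K_{d+1})\not\subseteq\mathfrak mF_{d+1}$. This contradicts (b). ∎

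The proof of the Theorem is complete.

## 4. Complement: the length inequality

Dutta derives his theorem from the following inequality, which he states as a second theorem in [D1, §1.4] under the assumption that $R/I$ is Gorenstein. The comparison argument proves it as well.

**Proposition.** *Let $(R,\mathfrak m,k)$ be a regular local ring and $J$ an almost complete intersection ideal of height $d$. Let $I$ be an ideal such that $R/I$ is Cohen–Macaulay of dimension $d$ and $I+J$ is $\mathfrak m$-primary. Suppose that $\operatorname{Syz}^{d+1}(R/J)$ has property (0), or only that $\alpha(K_{d+1})\subseteq\mathfrak mF_{d+1}$. Then*

$$\ell\bigl(R/(I+J)\bigr)>\ell\bigl(\operatorname{Tor}_1^R(R/I,R/J)\bigr).$$

*Proof.* The proof of (a) $\Rightarrow$ (b) applies to each ideal separately, so in either case $\alpha(K_{d+1})\subseteq\mathfrak mF_{d+1}$. By (F4) this condition does not depend on $\alpha$. It does not depend on the minimal generators of $J$ either, since different choices give isomorphic Koszul complexes.

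The ideal $J$ has grade $d$ on $M=R\oplus R/I$. By prime avoidance, we can choose $f_1,\dots,f_d\in J$ successively so that $f_i$ lies neither in $\mathfrak mJ+(f_1,\dots,f_{i-1})$ nor in an associated prime of $M/(f_1,\dots,f_{i-1})M$. Then $J=(\mathbf f,g)$ for some $g$, and $\mathbf f$ is regular on both $R$ and $R/I$.

Put $S=R/(\mathbf f)$, so that $\operatorname{Tor}_1^R(R/I,S)=H_1(\mathbf f;R/I)=0$. Tensoring $0\to gS\to S\to R/J\to0$ with $R/I$ gives an exact sequence of modules of finite length

$$0\to\operatorname{Tor}_1^R(R/I,R/J)\to gS/IgS\to S/IS\to R/(I+J)\to0 .$$

Suppose that the inequality fails. Then $\ell(gS/IgS)\ge\ell(S/IS)$, so the surjection $S/IS\to gS/IgS$ given by multiplication by $g$ is bijective. Composing its inverse with $J\to gS\to gS/IgS$ gives an $R$-linear map

$$\rho\colon J\to S/IS,\qquad \rho(g)=1,\quad \rho(f_i)=0 .$$

Let $G$ be the minimal free resolution of $R/I$. By (F3), $P=G\otimes K(\mathbf f)$ is a minimal free resolution of $S/IS$. Take $K=K(\mathbf f,g)$. Define complexes $F'$ and $K'$ by $F'_i=F_{i+1}$ and $K'_i=K_{i+1}$ for $i\ge0$, with unchanged differentials. Since $F'$ resolves $J$, the map $\rho$ lifts to $\beta\colon F'\to P$.

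Let $e_g\in K_1$ be the basis element with $\partial e_g=g$. The formula

$$\pi(v+w\wedge e_g)=1\otimes w\qquad\bigl(v,w\in K(\mathbf f)\bigr)$$

defines a chain map $\pi\colon K'\to P$. After composition with $P_0\to S/IS$, both $\pi$ and $\beta\alpha$ send $e_g$ to $1$ and the other basis elements of $K_1$ to $0$. By (F4), they agree modulo $\mathfrak m$.

But $\pi$ sends a generator of $K_{d+1}$ to a basis element of $P_d$, whereas $\beta\alpha(K_{d+1})\subseteq\mathfrak mP_d$. This is a contradiction. ∎
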